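\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Supp}{Supp} \DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\gon}{gon} \DeclareMathOperator{\Cliff}{Cliff}
\newtheorem*{subject}{2020 Mathematics Subject Classification}
\newtheorem*{keywords}{Keywords}

\title{Clifford's Theorem for graphs of arbitrary Clifford index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $c\geq 0$. We prove that a metric graph of sufficiently large genus $g$ having a linear system $g^r_{2r+c}$ with $1\leq r\leq g-c-2$ has a linear system $g^1_{c+2}$. The bound on the genus depends only on $c$. Hence the gonality equals the Clifford index plus two once the genus is large with respect to the Clifford index. The same holds for finite graphs.
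\end{abstract}

\begin{subject}
14T15; 14H51; 05C57
\end{subject}

\begin{keywords}
graph, linear system, Clifford index, gonality
\end{keywords}

\section{Introduction}\label{section1}

The Clifford index of a smooth complex projective curve $C$ is the least value of $\deg (D)-2r(D)$ among the divisors with $r(D)\geq 1$ and $r(K_C-D)\geq 1$. The gonality is the least degree of a divisor of positive rank. By Clifford's Theorem the index is non-negative and vanishes only in gonality two (see \cite[Chapter III]{ACGH}). More generally Coppens and Martens \cite{CM} proved
\[
\Cliff (C)+2\leq \gon (C)\leq \Cliff (C)+3 .
\]

Both invariants make sense for finite graphs and for metric graphs, where the Riemann-Roch Theorem is available by \cite{BN}, \cite{GK}, \cite{MZ}. Following work of Facchini \cite{F}, Coppens \cite{C1} proved that a graph with a $g^r_{2r}$ for some $2\leq r\leq g-2$ has a $g^1_2$. Len \cite{L} extended this to metrized complexes. For positive Clifford index the equality $\gon =\Cliff +2$ is proved in \cite{C3} for chains of cycles, and the inequality of Coppens and Martens for general metric graphs is recorded there as unknown (see also \cite{FJKO} for related questions). We prove the equality for every graph whose genus is large with respect to its Clifford index.

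For curves the corresponding statement has a short proof, which serves as our model. Let $C$ have a $g^r_{2r+c}$ with $r\geq 2$. Passing to the residual system we can assume $2r+c\leq g-1$. If $g$ is large with respect to $c$, then Castelnuovo's bound shows that the associated map is not birational onto its image. So it has degree $m\geq 2$, and each general fibre imposes one condition. Subtracting $r-1$ fibres leaves a pencil of degree $2r+c-m(r-1)\leq c+2$.

This argument does not carry over to graphs. For instance there are graphs of arbitrarily large genus with a free $g^2_5$ (see \cite{C2}), whereas a curve with a base point free $g^2_5$ has genus at most $6$. Our substitute for the covering is local. We find parts of the graph, called strips, carrying a harmonic function whose level sets behave as fibres.

In the first part of the proof we use this to settle the case of bounded $r$. When $r$ is large, possibly close to $g/2$, the fibres have to be collected from the whole graph. In the second part we show that almost all of the genus then lies in a bounded number of pieces with fibres of degree two. In the third part we choose $r-1$ such fibres whose subtraction leaves a divisor of positive rank.

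Our result is the following.

\begin{theorem}
For each integer $c\geq 0$ there is an integer $g_0(c)$ with the following property. If a metric graph of genus $g\geq g_0(c)$ has a linear system $g^r_{2r+c}$ for some $1\leq r\leq g-c-2$, then it has a linear system $g^1_{c+2}$. The same holds for finite loopless graphs.
\end{theorem}

\begin{corollary}
A graph of Clifford index $c$ and genus at least $g_0(c)$ has gonality $c+2$.
\end{corollary}

The range for $r$ says exactly that the system and its residual have positive rank. The degree $c+2$ is optimal, because a $g^1_k$ with $k<g$ gives $\Cliff \leq k-2$; this also yields the corollary. For $c\geq 1$ a condition on the genus is necessary: the complete graph on $c+4$ vertices has a $g^2_{c+4}$ and gonality $c+3$ (see \cite{CP}), so $g_0(c)>(c+2)(c+3)/2$. Our proof uses Ramsey's Theorem and gives a far larger value. We do not determine the best $g_0(c)$, and we do not decide whether $\gon \leq \Cliff +3$ holds in smaller genus.

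\section{Some generalities}\label{section2}

Let $\Gamma$ be a metric graph of genus $g\geq 2$. Contracting bridges changes neither the genus nor the ranks of divisors, so we assume that there are no bridges. In particular distinct points are not linearly equivalent. The \emph{vertices} are the points of valence at least $3$, and the \emph{edges} are the components of their complement. A \emph{subgraph} $Y$ is a finite union of points and closed segments, and $g(Y)$ denotes its first Betti number. We call $m$ edges contained in $Y$, or $m$ points chosen one on each of them, \emph{independent in $Y$} if their removal lowers $g(Y)$ by $m$.

For a piecewise affine function $f$, the coefficient of $\divisor (f)$ at a point is the sum of the outgoing slopes. Where it vanishes $f$ is \emph{harmonic}. The \emph{maximum principle} says that if $\divisor (f)\geq 0$ on a connected open set and $f$ attains a maximum on that set, then $f$ is constant there. For a divisor $A$ and a rational function $f$ put $A_f=A+\divisor (f)$. The set $R(A)=\{ f: A_f\geq 0\}$ is closed under maxima and addition of constants. We say that $A$ \emph{reaches} $B$ if $|A-B|\neq \emptyset$. So $A$ has positive rank if and only if it reaches every point.

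An oriented edge $e$ defines a linear form $\lambda _e$ on $H_1(\Gamma ,\mathbb{R})$. The first lemma is a variant of the dimension counts in \cite{C1} and \cite{L}.

\begin{lemma}\label{general}
Fix a divisor $A$, edges $e_1,\dots ,e_m$ and a sign. For almost all $(P_i)\in \prod e_i$, every $B\in |A\pm \sum P_i|$ has the following property: the span of the forms $\lambda _e$, with $e$ meeting $\Supp (B)$, contains all $\lambda _{e_i}$. In particular, if the $e_i$ are independent in $Y$, then $B$ has at least $m$ points on edges contained in $Y$.
\end{lemma}
\begin{proof}
We use the Abel-Jacobi map of \cite{MZ}, lifted to $H_1(\Gamma ,\mathbb{R})^*$. Moving a point along $e$ moves the image in the direction $\lambda _e$. Hence the divisors supported on the vertices and on a given set of edges map into countably many translates of the span of the corresponding forms. If that span omits some $\lambda _{e_i}$, then these translates have an inverse image of measure zero in $\prod e_i$. For the last statement restrict the forms to $H_1(Y,\mathbb{R})$.
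\end{proof}

\begin{lemma}\label{complete}
Assume $|A|=\emptyset$ and $0\leq \deg (A)\leq g-1$. There are $g-1-\deg (A)$ independent edges and a non-empty open subset of their product on which $|A+\sum P_i|=\emptyset$. For such a set $P=\{ P_i\}$ and each subgraph $Y$ one has $g(Y\setminus P)\leq \deg (A)+1$.
\end{lemma}
\begin{proof}
By the Riemann-Roch Theorem $r(K_\Gamma -A)=g-2-\deg (A)$. So there is an effective divisor $P$ of degree $g-1-\deg (A)$ with $|K_\Gamma -A-P|=\emptyset$, and then $|A+P|=\emptyset$. By \cite[Theorem A]{GST} every effective divisor of degree at most $g$ is equivalent to a semibreak divisor, that is, to a sum of points chosen one in the closure of each member of an independent set of edges. Having an empty linear system is an open condition, so we can move those points into the edges.
\end{proof}

Let $B$ be effective and $f\in R(B)$. A path from a point with $f\leq t$ to a point with $f>t$ meets the support of $B_{\max (f,t)}$. Also a slope $s$ of $f$ at level $t$ gives that divisor a point of multiplicity at least $|s|$. So if all members of $|B|$ have degree at most $x$ on a subgraph $W$, then:
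\begin{itemize}
\item[(A)] The slopes of $f$ on $W$ have absolute value at most $x$. Among pairwise disjoint connected subsets of $W$, at most $x$ contain both a point with $f\leq t$ and a point with $f>t$.
\end{itemize}
If moreover $B$ has positive rank and $W$ has at most $x$ boundary points, we call $(W,B)$ a \emph{window of size $x$}.

A \emph{region} is a component $V$ of the complement of a non-empty finite set. We write $\partial V$ for the sum of its boundary points, each counted with the number of directions entering $V$. There being no bridges, $\deg (\partial V)\geq 2$. From (A) we obtain:
\begin{itemize}
\item[(B)] If more than $x$ disjoint regions in a window $(W,B)$ of size $x$ have the same set of boundary points, then each $f\in R(B)$ is constant on that set.
\end{itemize}

\begin{lemma}\label{flat}
Assume $A$ has no support in the region $V$, the function $f\in R(A)$ is constant on the boundary of $V$, and $A_f$ has a point in $V$. Then the part of $A_f$ on $V$ is equivalent to a divisor $\Psi \geq \partial V$.
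\end{lemma}
\begin{proof}
Normalise $f$ to vanish on the boundary. By the maximum principle $f<0$ on $V$. The function equal to $f$ on $V$ and to $0$ elsewhere gives the equivalence.
\end{proof}

A \emph{strip} is a subgraph $Y$ with a piecewise affine function $h:Y\rightarrow [\alpha ,\beta ]$ having integer slopes, subject to two conditions. The boundary of $Y$ equals $h^{-1}(\{ \alpha ,\beta \} )$ and consists of leaves of $Y$ that are not vertices of $\Gamma$; and $h$ is harmonic at all other points. By the maximum principle each component of $Y$ maps onto $[\alpha ,\beta ]$. A level $t$ is a \emph{vertex level} if $h^{-1}(t)$ contains a vertex. Otherwise it is \emph{regular}, and $h^{-1}(t)$ is finite. For a closed interval $I$ with distinct regular ends, $Y_I=h^{-1}(I)$ is again a strip. Such an interval is a \emph{link} if $Y_I$ is connected and the slopes of $h$ on $Y_I$ have greatest common divisor $1$.

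The \emph{fibre} $\Phi (t)$ is the divisor whose coefficient at a point of level $t$ is the sum of the positive outgoing slopes of $h$. We define $\Phi (\beta )$ by continuity. The degree of $\Phi (t)$ does not depend on $t$ and is called the \emph{flux}. If the slope of a piecewise affine function $\psi$ jumps by $n_t$ at $t$, then $\divisor (\psi \circ h)=\sum n_t\Phi (t)$ on the interior of $Y$. Taking $\psi$ zero at both ends and extending $\psi \circ h$ by zero, we find on $\Gamma$
\begin{equation}\label{sum}
\Phi (t_1)+\cdots +\Phi (t_k)\sim k\,\Phi \bigl( (t_1+\cdots +t_k)/k\bigr) .
\end{equation}
A function is \emph{straight} at a regular level $t$ if near $h^{-1}(t)$ it equals $ah+b$ with $a\in \mathbb{Z}$ and $b\in \mathbb{R}$. An interval is a \emph{gate} for $A$ if each $f\in R(A)$ is straight at some interior level of it.

\begin{lemma}\label{gate}
For each $x$ there is an integer $\kappa (x)$ with the following property. Let $Y$ be a strip of flux $m\leq x$ with $\kappa (x)$ disjoint links. Let $u$ have integer slopes of absolute value at most $x$ on $Y$ and be harmonic at all but at most $x$ interior points. Then $u$ is straight at some interior level.
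\end{lemma}
\begin{proof}
After shrinking $Y$ we can assume that $u$ is harmonic on the interior, and that there is a link $I$ with more than $4x^4$ disjoint links on either side. The flux $\varphi$ of $u$ through a regular level of $h$ is independent of the level, and $|\varphi |\leq x^2$. The function $w=mu-\varphi h$ has flux zero and slopes of absolute value at most $2x^3$.

Assume $w$ is not constant on $Y_I$. Choose a value $s$ taken on $Y_I$, but not at a vertex or a boundary point of $Y$. There are at most $2x$ boundary points, so summing $\divisor (w)$ over $\{ w>s\}$ shows that $w^{-1}(s)$ has at most $4x^4$ points. Hence on each side of $I$ there is a link over which $w-s$ has a constant sign. Consider the connected strip between two regular levels chosen in these links. If the two signs agree, the maximum principle fails for $w$ or for $-w$. If they differ, summing $\divisor (w)$ over the part where $w>s$ shows that $w$ has non-zero flux.

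So $u-(\varphi /m)h$ is constant on $Y_I$. Since $I$ is a link, $\varphi /m$ is an integer.
\end{proof}

\begin{lemma}\label{straighten}
Let $S$ be a set of points independent in a strip $Y$. Let $u$ have integer slopes and satisfy $\divisor (u)+S\geq 0$ on the interior. Assume $u=ah+b$ near the lower end and $u=a'h+b'$ near the upper end. Then $\max (ah+b,a'h+b')$ agrees with $u$ near both ends, and $a'\geq a$.
\end{lemma}
\begin{proof}
Put $v=u-(ah+b)$. If $v$ attains its maximum at a point of $S$, then one of the two slopes at that point vanishes. So if the maximum is attained in the interior, it is attained at an interior point outside $S$. Then $v$ is constant on a component of $Y\setminus S$. That component meets both ends, hence $(a,b)=(a',b')$.

Otherwise the maximum is positive and is attained at the upper end, so $a'h+b'>ah+b$ there. By symmetry the opposite inequality then holds at the lower end.
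\end{proof}

We call $A$ \emph{fibred} on $Y$ if its restriction to the interior of $Y$ is an integer combination of fibres. We can then remove this restriction by adding the divisor of a rational function extending some $\psi \circ h$, and this does not change the gates. So the case $S=\emptyset$ of the lemma gives:
\begin{itemize}
\item[(C)] If $A$ is fibred and $f\in R(A)$ is straight at $t<t'$, then the part of $A_f$ between these levels is equivalent to $n\Phi (t'')$ for some $n\geq 0$ and $t<t''<t'$.
\end{itemize}

\begin{lemma}\label{slide}
Let $A$ be fibred on a strip, and let $[0,L]$ be the interval between two gates for $A$. Assume $0<t_1<t_0<t_2<L$ and $n(t_2-t_1)<L$. If $A$ reaches $n\Phi (t_1)$ and $n\Phi (t_2)$, then it reaches $n\Phi (t_0)$.
\end{lemma}
\begin{proof}
We can assume $A$ has no support in the interior of the strip. Say that $f\in R(A)$ has type $(a,b,\delta )$ if over $[0,L]$ it equals $\psi \circ h$, where $\psi$ is convex with integer slopes, has first slope $a$ and last slope $b$, and $\psi (L)-\psi (0)=\delta$. If such an $f$ satisfies
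\begin{equation}\label{type}
(a+n)L-nt\leq \delta \leq bL-nt ,
\end{equation}
then $A$ reaches $n\Phi (t)$. Indeed, there is a convex function with integer slopes in $[a,b-n]$ and increment $\delta -n(L-t)$. Adding $n\max (\cdot ,t)$ and a constant to it, we get a function that can be substituted for $\psi$ without leaving $R(A)$.

For $i=1,2$ take $f_i\in R(A-n\Phi (t_i))$. Applying Lemma \ref{straighten} to $f_i-n\max (h,t_i)$ between straight levels in the gates, we can assume that $f_i$ has a type $(a_i,b_i,\delta _i)$ satisfying \eqref{type} at $t_i$. We are done unless both types fail at $t_0$, that is,
\[
\delta _1>b_1L-nt_0,\qquad \delta _2<(a_2+n)L-nt_0 .
\]
Each $\delta$ strictly between $\delta _1$ and $\delta _2$ occurs for a function $\max (f_1,f_2+\text{constant})$. The type of that function is $(a_1,b_2,\delta )$ if $\delta _1<\delta _2$, and $(a_2,b_1,\delta )$ if $\delta _1>\delta _2$.

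If $\delta _1<\delta _2$, any such type satisfies \eqref{type} at $t_0$. If $\delta _1\geq \delta _2$, then $(a_2+n-b_1)L\leq n(t_2-t_1)<L$, hence $a_2+n\leq b_1$. Now $\delta =b_1L-nt_0$ lies strictly between $\delta _2$ and $\delta _1$, and $(a_2,b_1,\delta )$ satisfies \eqref{type} at $t_0$.
\end{proof}

The last lemma of this section produces strips.

\begin{lemma}\label{dichotomy}
For all $x$ and $N$ there is an $M$ with the following property. If a window $(W,B)$ of size $x$ contains $M$ disjoint connected subgraphs $\omega _i$, then one of the following holds.
\begin{itemize}
\item[(i)] There is a set $X$ of at most $3x$ points such that $N$ components of $\Gamma \setminus X$ each contain some $\omega _i$.
\item[(ii)] There is a strip $Y\subset W\setminus \Supp (B)$ of flux at most $x$ with $N$ disjoint links $I$, each $Y_I$ containing some $\omega _i$.
\end{itemize}
\end{lemma}
\begin{proof}
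Choose $P_i\in \omega _i$, and let $N_1$ be large in terms of $x$ and $N$.

First assume some $f\in R(B)$ takes distinct values at $N_1$ of the $P_i$. By (A) a real number lies in at most $2x+1$ of the corresponding intervals $f(\omega _i)$. So $N_1/(2x+1)$ of these intervals are pairwise disjoint. Omit the at most $3x$ values of $f$ at the boundary of $W$ and at the points of $B$ and $B_f$ in $W$. Between two omitted values we obtain a strip in $W$, with $h=f$ and flux $m\leq x$, containing $(Nx)^m$ subgraphs $\omega _i$ with disjoint images. Distribute these images equally over $N$ disjoint intervals. If all are links we have (ii). Otherwise, over one of them we can pass to a component or divide $h$ by an integer. This gives a strip of smaller flux containing $(Nx)^{m-1}$ of the subgraphs, and (ii) follows by induction on $m$.

Now assume that no $f\in R(B)$ takes $N_1$ values at the $P_i$. Choose $f_i\in R(B-P_i)$. Colour a triple $i<j<l$ by the order relations among the values at $P_i,P_j,P_l$ of each of $f_i,f_j,f_l$. By Ramsey's Theorem we can pass to indices $1,\dots ,n$ with all triples of one colour, where $n$ is as large as we wish. By our assumption $f_i(P_j)$ then has a single value $\alpha _i$ for $j<i$ and a single value $\beta _i$ for $j>i$. For $1<i<n$ normalise $f_i$ so that $\max (\alpha _i,f_i(P_i),\beta _i)=0$. Which of the three numbers vanish does not depend on $i$.

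If $\beta _i<0$, the last index $j(i)$ with $f_i(P_{j(i)})=0$ increases strictly with $i$. For small $\varepsilon >0$ the function $\max _{1<l<n}(f_l-l\varepsilon )$ then has value $-i\varepsilon$ at $P_{j(i)}$, against our assumption. So $\beta _i=0$, and by symmetry $\alpha _i=0$.

Put $f=\max (0,f_2,\dots ,f_{n-1})$. Let $X$ consist of the boundary of $W$ and the points of $B$ and $B_f$ in $W$. If $\omega _i$ avoids $X$ and $1<i<n$, let $V_i$ be the component of $\Gamma \setminus X$ containing $\omega _i$. On $V_i$ the function $f$ is harmonic and non-negative, and $f(P_i)=0$. Hence $f=0$ and $f_i\leq 0$ on $V_i$. Since $f_i$ is not constant near $P_i$, the maximum principle gives $f_i<0$ on $V_i$. So $V_i$ contains no other $P_j$, and (i) holds.
\end{proof}

\section{First part of the proof}\label{section3}

In this part the degree is bounded.

\begin{proposition}\label{bounded}
Let $D$ be an effective divisor of degree $d$ and rank $r\geq 1$. If $g$ is large in terms of $d$, then there is an effective divisor $Z$ of degree at least $2r-2$ such that $D-Z$ has positive rank.
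\end{proposition}
\begin{proof}
We can assume $r\geq 2$. The pair $(\Gamma ,D)$ is a window of size $d$.

First assume there are more than $3d$ disjoint regions with the same set of boundary points. Let $\Phi$ be the sum of two distinct points of that set, or twice its point if there is only one. Given $Q\in \Gamma$, choose $r-1$ of the regions avoiding $Q$ and $\Supp (D)$. Take a member of $|D|$ passing through $Q$ and through a point in each of them. By (B) and Lemma \ref{flat}, $D$ reaches $Q+(r-1)\Phi$. So we can take $Z=(r-1)\Phi$.

If there are no such regions, the complement of a finite set $X$ has at most $3d\cdot 2^{|X|}$ components. In particular $\Gamma$ has many vertices. Lemma \ref{dichotomy}, applied to the vertices, gives a strip avoiding $\Supp (D)$ with as many disjoint links as we wish, each containing a vertex level. Let $m\leq d$ be its flux. By (A) and Lemma \ref{gate}, every interval containing $\kappa (d)$ of the links is a gate for $D$.

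Choose a gate at each end, and consider the levels $t$ between them for which $D$ reaches $n\Phi (t)$. By Lemma \ref{slide} they form at most $n$ intervals, and there are none if $n>d$. Hence we can shrink the strip, keeping as many links as we wish, so that
\begin{equation}\label{all}
\text{for each $n$, the divisor $D$ reaches all of the $n\Phi (t)$ or none of them.}
\end{equation}

Choose disjoint gates $I_1<I_2$ at the lower end and $I_3<I_4$ at the upper end, and let $L$ be the distance from $I_2$ to $I_3$. Between $I_2$ and $I_3$ take $2d+1$ disjoint intervals each containing many links. One of them, say $J$, has length less than $L/2d$. Inside $J$ choose a vertex level $t_0$, together with $r$ gates below it and $r$ gates above it, consecutive gates being separated by vertex levels. At the $r-1$ separating levels on the lower side choose points $P_1,\dots ,P_{r-1}$, and similarly choose $P'_1,\dots ,P'_{r-1}$ on the upper side. If $m=1$, each vertex level contains an edge on which $h$ is constant, and we choose the points on such edges.

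Put $\nu =r-1$ if $m\geq 2$, and $\nu =2r-2$ if $m=1$. Apply (C) between consecutive gates to a member of $|D|$ through all $P_j$. Its part between straight levels in the first and last lower gate is equivalent to a sum of at least $\nu$ fibres, with levels in $J$ below $t_0$. For $m=1$ we use here that $P_j$ is not equivalent to a fibre, which is a different point. The same holds on the upper side.

We claim that $Z=\nu \Phi (t_0)$ is as required. Let $Q\in \Gamma$. If $Q$ does not lie in the strip at a level strictly between $I_1$ and $I_4$, then $D-Q$ reaches $\nu \Phi (t_1)$ and $\nu \Phi (t_2)$ for some $t_1<t_0<t_2$ in $J$, by \eqref{sum}. Lemma \ref{slide}, with the gates $I_2$ and $I_3$, shows that $D-Q$ reaches $Z$.

In the remaining case we can assume $h(Q)\leq t_0$, by symmetry. Take a member of $|D|$ through $Q$ and all $P'_j$. Its part between straight levels in $I_1$ and in the first gate above $t_0$ contains $Q$, and it is equivalent to some $n\Phi (t)$. So $D$ reaches a sum of $n+\nu$ fibres. By \eqref{sum} and \eqref{all} it reaches $n\Phi (t)+\nu \Phi (t_0)$, and hence $Q+Z$.
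\end{proof}

\section{Second part of the proof}\label{section4}

From now on $D$ has rank $r$ and degree $2r+c$, and $g\geq 2r$. The words \emph{bounded} and \emph{large} refer to bounds depending only on $c$.

A \emph{ladder} is a connected strip of flux $2$ in which each point $P$ is reached by $\Phi (h(P))$. A \emph{bunch} is a union of closed edges and vertices, together with an effective divisor of degree $2$ reaching all of its points. Each vertex level of a ladder is a bunch.

A vertex level $h^{-1}(t)$ of a ladder is connected. Otherwise $\Phi (t)=y+y'$ with $y\neq y'$, and the level contains a region with a single boundary point, say $y$. Lemma \ref{flat} then gives $y+y'\sim 2y$, which is impossible. It follows that:
\begin{itemize}
\item[(D)] In a ladder, $Y_I$ is connected whenever $I$ contains a vertex level.
\end{itemize}

\begin{proposition}\label{structure}
There are integers $r_0$ and $C$, depending only on $c$, with the following property. If $r\geq r_0$, then $\Gamma$ contains at most $C$ ladders and bunches whose genera add up to at least $g-C$. The bunches have no edges in common, and each ladder is disjoint from all other pieces.
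\end{proposition}
\begin{proof}
\emph{Step 1: the treewidth of $\Gamma$ is bounded.} Otherwise, by the grid theorem \cite{RS5}, $\Gamma$ contains a subdivided wall $H$ of bounded genus containing disjoint cycles $\gamma _1,\dots ,\gamma _{c+3}$ and disjoint cycles $\gamma '_1,\dots ,\gamma '_{c+3}$, with each $\gamma _i$ meeting each $\gamma '_j$. Choose $r-1$ independent edges outside $H$, and let $E$ be a sum of general points on them. Then $D-E$ has positive rank and degree $r+c+1$.

No member of $|D-E|$ meets all $\gamma _i$. Indeed, choose one of its points on each $\gamma _i$, and let $v$ of these be vertices. The span in Lemma \ref{general} contains $r-1$ independent forms vanishing on the $\gamma _i$, and its restriction to the $\gamma _i$ has dimension at least $c+3-v$. So the degree would be at least $v+(r-1)+(c+3-v)$, which is too large. The same holds for the $\gamma '_j$. Hence each member misses some \emph{cross} $\gamma _i\cup \gamma '_j$.

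Now we use an argument of van Dobben de Bruyn and Gijswijt \cite{DG}. Choose $B\in |D-E|$ meeting as many crosses as possible, and let $U$ be a cross that it misses. Take $f\in R(B)$ with $B_f$ meeting $U$. Put $t=\max _Uf$ and $B'=B_{\max (f,t)}$. If $B'$ missed $U$, then $f\leq t$ near $U$, so $f$ would be constant near $U$ by the maximum principle. Hence $B'$ meets $U$. Any cross $U'$ met by $B$ intersects $U$, so it has a point with $f\leq t$. Either it also has a point with $f>t$, or $B'\geq B$ on $U'$. In both cases $B'$ meets $U'$, contradicting the choice of $B$.

Let $w$ bound the treewidth. We shall use two standard facts about connected unions of vertices and closed edges (see \cite{RS2}, \cite{RS5}). Given $M$ disjoint ones, $\Gamma$ is a union of two subgraphs meeting in at most $w+1$ vertices, each containing at least $M/3-2(w+1)$ of them. A family without $M$ disjoint members is met by a set of at most $(w+1)M$ vertices.

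\emph{Step 2: windows.} Let $\Gamma =W_1\cup W_2$, where the subgraphs meet in at most $b$ points. Put $\rho =\max (b,c+1)$ and assume $r\geq \rho$. Delete the edges meeting $W_1\cap W_2$. What remains of $W_1$ and of $W_2$ has total genus at least $g-2b$. So one remainder, say that of $W_2$, has genus at least $r-\rho$. Choose $r-\rho$ general points independent in it, let $E$ be their sum, and take $B\in |D-E|$.

Then $r(B)\geq \rho$, and by Lemma \ref{general} each member of $|B|$ has degree at most $2\rho +c<3\rho$ on $W_1$. So $(W_1,B)$ is a window of size $x=3\rho$. Call $U\subset W_1$ \emph{expensive} if it has a point $P$ such that each member of $|B|$ through $P$ has degree at least $3$ on $U$. There cannot be $\rho$ disjoint expensive sets.

\emph{Step 3: regions.} Call a region $V$ \emph{simple} if $\partial V$ has degree $2$, is supported on vertices and reaches each point of $V$. We claim that if $X$ has bounded size, then only boundedly many components of $\Gamma \setminus X$ are not simple.

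Write $\Gamma =W_1\cup W_2$ with $W_1\cap W_2=X$, dividing the non-simple components as equally as possible. By Step 2 one side is a window. In it, at most $x$ components meet $\Supp (B)$, fewer than $\rho$ are expensive, and at most $2^{|X|}x$ are not covered by (B). For any other component $V$ the boundary points have valence greater than $x$, and Lemma \ref{flat} shows that $V$ is simple. This proves the claim.

\emph{Step 4: ladders.} Call a connected union of vertices and closed edges \emph{wild} if it lies neither in a ladder nor in a simple region. We claim that the number of disjoint wild subgraphs is bounded.

Otherwise Steps 1 and 2 give a window $(W,B)$ of bounded size containing as many of them as we wish. Apply Lemma \ref{dichotomy}. Case (i) is excluded by Step 3, so we obtain a strip $Y$, of flux $m$. By Lemma \ref{gate} we can choose $\rho$ disjoint intervals, each containing in order a gate, three links and a gate, with a wild subgraph over the middle link. The part of $Y$ over one of these intervals is not expensive. Let $I$ be its middle link.

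Take $P\in Y_I$ and put $\tau =h(P)$. There is an $f\in R(B-P)$, straight at levels $t$ and $t'$ in the two gates, such that the part $\Psi$ of $B_f$ on $Y'=Y_{[t,t']}$ has degree at most $2$. This degree equals $nm$ with $n\geq 1$, so $m\leq 2$. For a suitable integer $a$, the function $u=f-ah-n\max (h,\tau )$ is locally constant near the ends of $Y'$. On the metric graph $Y'$ its divisor is $\Psi -n\Phi (\tau )$.

We show that $n\Phi (\tau )$ reaches $P$. We can assume $P\notin \Supp (\Phi (\tau ))$. The maximum of $u$ is attained at a point $y$ of $\Phi (\tau )$. Suppose $\Phi (\tau )=y+y'$ and $u(y')<u(y)$. Then only one direction leaves the set where $u$ is maximal, so a bridge of $Y'$ separates $y$ from $y'$. This is impossible: the links on either side of $I$ give one path from $y$ to $y'$ above level $\tau$ and another one below it. So $u$ is maximal on all of $\Supp (\Phi (\tau ))$.

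The component $V$ of $\Gamma \setminus \Supp (\Phi (\tau ))$ containing $P$ lies in $h^{-1}(\tau )$. The function equal to $u$ on $V$ and to $\max u$ elsewhere belongs to $R(n\Phi (\tau )-P)$, as required. Hence $Y_I$, with the function $2h/m$, is a ladder containing a wild subgraph. This contradiction proves the claim.

\emph{Step 5: the pieces.} By Steps 1 and 4, a non-empty set $X$ of boundedly many vertices meets all wild subgraphs. Group the simple components $V$ of $\Gamma \setminus X$ according to $\partial V$. The closure of each group is a bunch.

By Step 3 only boundedly many components $V$ remain. Discard those that are single edges. For each other one, the vertices in $V$ and the edges joining them form a connected subgraph that is not wild. If it lies in a simple region, then so does $V$, and the closure of $V$ is a bunch.

Otherwise it lies in a ladder $Y$, which then contains all but at most four edges of $V$. For each $t\in h(X\cap Y)$ take as a bunch the closures of the edges of $V$ at level $t$. In each component of the complement of $h(X\cap Y)$ containing vertex levels, choose an interval $I$ containing all of them. By (D) the strip $Y_I$ is a ladder, and it lies inside $V$ or is disjoint from $V$. We keep it in the first case.

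We have found boundedly many pieces, each with boundedly many boundary points, containing all but boundedly many edges. So the sum of their genera differs from $g$ by a bounded amount.
\end{proof}

\section{Third part of the proof}\label{section5}

Assume $r\geq r_0$ and $g$ is large. We construct a divisor $Z$ of degree $2r-2$ such that $D-Z$ has positive rank.

Let $Y_1,\dots ,Y_N$ be those pieces of Proposition \ref{structure} whose genus $g_i$ is at least $g/10C$. Since $\sum g_i\geq 9g/10-C$ and $r\leq g/2$, we can choose integers
\[
0\leq k_i\leq 2g_i/3 \quad \text{with}\quad \sum k_i=r-1 .
\]
For a ladder $Y_i$ let $[0,L_i]$ be its range and $\Phi _i(t)$ its fibres. For a bunch put $h=0$ and $L_i=0$, and let $\Phi _i(0)$ be its divisor. If $S$ consists of $k_i$ non-vertex points in each $Y_i$, let $Z(S)$ be the sum of the fibres at the levels of its points. Then $Z(S)-S$ is equivalent to an effective divisor of degree $r-1$, so
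\begin{equation}\label{soft}
D-Z(S)+S\ \text{ has positive rank.}
\end{equation}
Our aim is to remove the term $S$ for a suitable choice of $S$.

\medskip\noindent
\emph{Balancing.} Call a finite set $P\subset Y_i$ of non-vertex points \emph{rich} if $g(Y_i\setminus P)\leq g_i/10$. A rich set has at least $k_i$ points. We claim there is a $\sigma _i\in [0,k_iL_i]$ such that every rich set has a subset of $k_i$ points whose sum of levels is within $L_i$ of $\sigma _i$. Such a subset will be called \emph{balanced}.

For a bunch this is clear. Let $P$ and $P'$ be rich sets in a ladder, and suppose the $j$-th lowest level in $P$ exceeds the $(k_i+1-j)$-th highest level in $P'$. Cutting at a regular level between them gives
\[
g_i\leq (j-1+g_i/10)+(k_i-j+g_i/10)+1<g_i ,
\]
a contradiction. So the sum of the $k_i$ lowest levels in any rich set is at most the sum of the $k_i$ highest levels in any rich set. Let $\sigma _i$ be the supremum of the former sums. Exchanging one point at a time proves the claim.

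\medskip\noindent
\emph{A representative of bounded degree.} Omitting the terms with $k_i=0$ in the first sum, put
\[
Z_0=\sum k_i\Phi _i(\sigma _i/k_i),\qquad F=\sum \bigl( \Phi _i(0)+\Phi _i(L_i)\bigr) .
\]
The divisor $D-Z_0+F$ has bounded degree $c+2+4N$. Suppose its linear system is empty. Lemma \ref{complete} gives a set $P$, rich in every $Y_i$, with $|D-Z_0+F+P|=\emptyset$. Choose $S\subset P$ balanced in every $Y_i$. By \eqref{sum} the divisor $F+Z(S)$ reaches $Z_0$, and this contradicts \eqref{soft}. So we can fix
\[
\Delta \in |D-Z_0+F| ,
\]
and we put $x=2\deg (\Delta +3F)$ and $\kappa =\kappa (x)$. These numbers are bounded.

\medskip\noindent
\emph{Cutting the ladders.} In a ladder $Y_i$ mark the levels of the points of $\Delta +F$; these include both ends. There are at most $x$ open gaps between marked levels. In each gap take a largest family of disjoint links. It is finite, because a link in flux $2$ contains a vertex level.

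Suppose this family has at least $400x\kappa$ members. Divide the lowest $200x\kappa$ of them into $50x$ consecutive groups of $4\kappa$. Over the convex hull of one group the genus is at most $g_i/50x$. We call this part of $Y_i$ a \emph{buffer}, and in its range we choose disjoint intervals $I_1<I_2<I_3<I_4$ each containing $\kappa$ links. In the same way choose a buffer with intervals $I'_4<I'_3<I'_2<I'_1$ among the highest members. The part of $Y_i$ between $I_4$ and $I'_4$ is a \emph{block}. Together with the parts over $I_4$ and $I'_4$ it forms a \emph{zone of the first kind}. Mark the outer ends of both buffers.

Outside these buffers and blocks each gap contains only boundedly many disjoint links. A family of closed intervals without $n+1$ disjoint members is met by $n$ points. So after marking boundedly many further levels, the remaining gaps contain no link. Consider such a gap containing a vertex level. By (D) all slopes of $h$ over it are even. Over this gap we use $h/2$, which has flux $1$, so every interval is a gate for every divisor.

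Choose an interval inside this gap containing all its vertex levels, and divide it into three equal parts. In each part containing vertex levels, mark the lowest one $t_1$ and the highest one $t_2$. If there are others, choose an interval inside $(t_1,t_2)$ containing them. The part of $Y_i$ over it is a \emph{block}, and the part over a slightly larger interval is a \emph{zone of the second kind}.

Each marked vertex level is a bunch. From now on the bunches are these and the original ones. We have cut $Y_i$ at boundedly many levels, and its buffers have total genus at most $g_i/25$. So up to a bounded error, its blocks and bunches have total genus at least $24g_i/25$.

\medskip\noindent
\emph{The choice of $Z$.} In each block $U$ choose $g(U)$ independent points. In each bunch $U$ choose $\max (0,g(U)-c-2)$ independent points. Since $g$ is large, the resulting set is rich in every $Y_i$. Take a subset that is balanced in every $Y_i$, and write it as $S_1\cup S_2$, with $S_1$ in the blocks and $S_2$ in the bunches.

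Move the points of $S_1$ inside their edges to general position. By Fubini's Theorem we can do so in such a way that, for each set of further edges and almost all choices $S'$ of points on them, the conclusion of Lemma \ref{general} holds for $\Delta +3F+S_1+S'$. The move changes the sum of levels in $Y_i$ by at most $2L_i$, because a regular level has at most two points. Put
\[
Z=Z(S_1\cup S_2).
\]
This divisor depends on $S_2$ only through the number of its points in each bunch. By \eqref{sum} there are $\tau _i,\tau '_i\in [0,L_i]$ such that $D-Z$ is equivalent to
\[
A=\Delta -F+3\sum \bigl( \Phi _i(\tau _i)-\Phi _i(\tau '_i)\bigr) .
\]
The divisor $A$ has degree $c+2$ and is fibred over each gap. Moreover
\[
A\leq B:=\Delta +3\sum \bigl( \Phi _i(\tau _i)+\Phi _i(L_i-\tau _i)\bigr) \sim \Delta +3F .
\]
Since $B$ is effective of degree $x/2$, it follows from (A) and Lemma \ref{gate} that all $I_j$ and $I'_j$ are gates for $B$, hence for $A$.

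\medskip\noindent
\emph{Points outside the zones.} Suppose $A$ does not reach a point $Q$ lying in no zone. Apply Lemma \ref{complete} to $A-Q$, which has degree $c+1$. The resulting set has at least $g(U)-c-2$ points independent in each bunch $U$. So without changing $Z$ we can choose $S_2$ anew, independent in each bunch and in general position, such that
\begin{equation}\label{empty}
|A-Q+S_2|=\emptyset .
\end{equation}

Put $S=S_1\cup S_2$. It is independent in the union of the blocks and bunches. By Lemma \ref{general} each member of $|B+S|$ has degree at most $x/2$ on the buffers. So the intervals $I_4$ and $I'_4$ are also gates for $B+S$.

By \eqref{soft} there is a function $u\in R(A+S-Q)\subset R(B+S)$. In each zone, of either kind, $u$ is straight at a level below the block and at a level above it. On the zone $A$ is fibred, the points of $S_1$ are independent, and neither $Q$ nor a point of $S_2$ occurs. By Lemma \ref{straighten} we can change $u$ between those two levels so that $A+\divisor (u)\geq 0$ on the zone. Doing so in all zones gives an element of $R(A-Q+S_2)$, contradicting \eqref{empty}. Hence $A$ reaches every point outside the zones.

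\medskip\noindent
\emph{Points inside the zones.} Let $Q$ lie in a zone of $Y_i$. It is enough to show that $A$ reaches $\Phi _i(h(Q))$.

For a zone of the first kind, $A$ reaches a point at a level between $I_2$ and $I_3$. By (C) it reaches a fibre whose level lies between $I_1$ and $I_4$. Similarly it reaches a fibre whose level lies between $I'_4$ and $I'_1$. Now apply Lemma \ref{slide} with $n=1$ and the gates $I_1$ and $I'_1$.

For a zone of the second kind, consider the adjacent marked levels $t_1$ and $t_2$. We have $\Phi _i(t_j)=2y_j$, and the level $t_j$ contains a region whose only boundary point is $y_j$. This region avoids the zones and $\Supp (A)$, so $A$ reaches $2y_j$ by Lemma \ref{flat}. Apply Lemma \ref{slide} to $h/2$ with $n=2$, using gates just outside the interval that was divided into three parts. Again $A$ reaches $\Phi _i(h(Q))$.

This proves that $D-Z$ has positive rank.

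\begin{proof}[Proof of the theorem]
Let $D$ define a $g^r_{2r+c}$ with $1\leq r\leq g-c-2$. Then $K_\Gamma -D$ has rank $s=g-c-1-r\geq 1$ and degree $2s+c$. So we can assume $r\leq s$, hence $g\geq 2r$. If $r<r_0$ we use Proposition \ref{bounded}, and otherwise the construction above. For $g$ large in terms of $c$, both give a divisor of positive rank and degree at most $c+2$.

A divisor $A$ of positive rank and least degree has rank $1$. By the Riemann-Roch Theorem there is an effective $P$ such that $A+P$ has degree $g+1$ and $|K_\Gamma -A-P|=\emptyset$. Then $A+P$ has rank $1$, and adding a suitable part of $P$ to $A$ gives a $g^1_{c+2}$.

Finally let $\Gamma$ come from a finite loopless graph $G$ by giving each edge length one, and let $D$ be supported on the vertices of $G$. For such divisors the ranks on $G$ and on $\Gamma$ agree by \cite{HKN}. So it suffices to choose $Z$ equivalent to a divisor on $G$. In the construction above $D-Z$ has positive rank for almost all positions of $S_1$ on its edges. Having positive rank is a closed condition, so we can let these points tend to vertices. Then, as in Proposition \ref{bounded}, $Z$ is a sum of vertices and of fibres at vertex levels of connected strips.

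Normalise such a level to be $0$. Since $h$ is affine with integer slope along the edges of $G$, it takes integer values at the vertices of $G$ in the strip. If a point $y$ of $\Phi (0)$ lies inside an edge $vv'$ of $G$ and has multiplicity $e$, then its distance to $v$ is $j/e$ for an integer $j$. Hence $ey\sim (e-j)v+jv'$, and $Z$ is equivalent to a divisor on $G$.
\end{proof}

\end{document}
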